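\documentclass[pre,preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\csch}{csch}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Arbitrarily many transport reversals in an ac-driven L\'evy ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An overdamped particle in a ratchet potential, subject to symmetric
$\alpha$-stable noise and an ac force, is treated analytically. Earlier
simulations showed that its group velocity can reverse twice as the noise
intensity grows. We prove that, for the same biharmonic potential and every
$0<\alpha<2$, the number of these reversals can be made arbitrarily large by
a smooth force with the symmetries of a sine and one maximum per period. For
a purely sinusoidal force we obtain the large-amplitude group velocity in
closed form. At suitable amplitudes it reverses with the noise intensity at
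least twice for every $\alpha$, and at least three times for
$\alpha>\log_2 3$. If the ratio of noise intensity to frequency is small, it
also reverses infinitely often with the amplitude. Finally, any finite
pattern of directions in the plane of L\'evy index and noise intensity occurs
in a sinusoidally driven potential with one well per period.
\end{abstract}

\pacs{05.40.Fb, 05.10.Gg, 05.60.Cd}
\maketitle

\section{Introduction}

A periodic potential without mirror symmetry can turn unbiased
nonequilibrium forcing into directed motion \cite{reimann,hm}. The direction
often depends on the parameters, which makes such ratchets useful for sorting
particles. The rocked thermal ratchet already shows a reversal \cite{bhk}.
Multiple reversals have been obtained with inertia \cite{jung}, with
space-dependent friction \cite{dan}, and by shaping the potential
\cite{kostur}. Tammelo and coworkers \cite{tammelo} found up to four
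reversals with temperature in a fixed sawtooth potential driven by
three-level noise.

L\'evy noise is itself a nonequilibrium drive. Dybiec and coworkers
\cite{dybiec} and del-Castillo-Negrete and coworkers \cite{dcn} showed that
symmetric stable noise moves particles through a static ratchet. The former
authors measured the transport by the velocity of the median, called the
group velocity, because the mean displacement need not exist. Pavlyukevich
and coworkers \cite{pav} derived the weak-noise current of the static ratchet
for L\'evy index $\alpha>1$. The fractional Fokker--Planck equation was then
applied to flashing potentials \cite{ibanez}, weakly asymmetric potentials
\cite{risau}, and tempered noise \cite{kullberg,zuparic}.

Ai and He \cite{aihe} added a sinusoidal force to the biharmonic L\'evy
ratchet. In their simulations the force and the flights favor opposite
directions. They found one reversal with the driving amplitude and, for a
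particular set of parameters, two reversals with the noise intensity. To our
knowledge, no larger number has been reported for this ratchet, and the
reversals have not been derived. How many reversals can the competition
produce? Does it persist for $\alpha\le1$, where the packet spreads at least
as fast as it drifts?

In this paper we prove that the number of reversals with the noise intensity
is unbounded for every $0<\alpha<2$. The potential stays fixed and only the
drive is adjusted (Result~1). We also determine the large-amplitude behavior
of the sinusoidal model of Ref.~\cite{aihe} itself. It has a third reversal
with the noise intensity and infinitely many with the amplitude in suitable
parameter ranges (Results~2 and~3). Result~4 concerns reversals with the
L\'evy index. All of these statements refer to the exact group velocity.

\section{Model and Methods}

We consider the dimensionless Langevin equation
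\begin{equation}\label{model}
\dot x=b(x)+F(t)+\dot L(t),\qquad b=-U',
\end{equation}
with a fixed initial position. Here $L$ is the symmetric stable process with
\begin{equation}
E\,e^{ikL(t)}=e^{-\sigma|k|^\alpha t},\qquad \sigma=2D>0,\qquad 0<\alpha<2,
\end{equation}
and $D$ is the noise intensity. We write $\mu=2^\alpha\in(1,4)$. The force
$F$ is continuous, has period $T=2\pi/\omega$, and obeys $F(t+T/2)=-F(t)$.
The \emph{standard potential} is
\begin{equation}\label{pot}
U(x)=-U_0\Big[\sin x+\frac{\Delta}{4}\sin2x\Big],\qquad U_0,\Delta>0.
\end{equation}
Reference~\cite{aihe} uses $U_0=\Delta=1$ and $F=A_0\sin\omega t$. More
generally, we allow $U$ to be any finite sine series. Then
$b=\sum_{n\ne0}b_ne^{inx}$ with real $b_n=b_{-n}$. For Eq.~(\ref{pot}),
$b_1=U_0/2$ and $b_2=U_0\Delta/4$.

The group velocity \cite{dybiec} is
\begin{equation}\label{vg}
V_g=\lim_{t\to\infty}q_{0.5}(t)/t,
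\end{equation}
where $q_{0.5}(t)$ is a median of $x(t)$. We say that $V_g$ has at least $N$
reversals in a parameter if it has strictly alternating signs at $N+1$
increasing values of that parameter.

\medskip
\emph{Existence of the group velocity.}
Let $\theta$ be the primitive of $F$ with zero mean, so that
$\theta(t+T/2)=-\theta(t)$. The variable $y=x-\theta$ obeys
\[
\dot y=B(t,y)+\dot L,\qquad B(t,y)=b(y+\theta(t)).
\]
We show that the law of $y$ modulo $2\pi$ approaches a unique $T$-periodic
family $\rho_t$, and that the limit (\ref{vg}) exists and equals
\begin{equation}\label{mean}
V_g=\mathcal E[B],\qquad
\mathcal E[g]=\frac1T\int_0^T\!dt\int g(t,y)\,\rho_t(dy).
\end{equation}
For $\alpha>1$ this is the familiar formula for the mean velocity; compare
Ref.~\cite{ibanez}.

As in Ref.~\cite{pav}, we split a compound Poisson part off the noise. The
jump density of $L$ is bounded below on $[1,1+2\pi]$. Hence $L$ is the sum of
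a compound Poisson process of some rate $\nu>0$, with jumps uniform on this
interval, and an independent L\'evy process. One such jump makes $y$ uniform
modulo $2\pi$, whatever its past. The laws on the circle for two starting
points therefore differ by at most $e^{-\nu u}$ in total variation after a
time $u$. The evolution over one period is thus a strict contraction. This
gives $\rho_t$ and exponential convergence to it.

Put $G_t=\int_0^tB(u,y(u))\,du$ and $v=\mathcal E[B]$. Then $EG_t=vt+O(1)$.
Changing the present position changes the expected future contribution to
$G_t$ by at most $2\max|b|/\nu$. The conditional expectations of $G_t$, given
the path up to integer times, therefore form a martingale with uniformly
bounded increments. Azuma's inequality \cite{azuma} says that $n$ martingale
increments bounded by $C$ have a sum larger than $u$ in modulus with
probability at most $2e^{-u^2/2nC^2}$. For each $\eta>0$ and large $t$ it
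gives $\Pr(|G_t-vt|>\eta t)\le2e^{-ct}$ with $c>0$.

Now $x(t)=L(t)+G_t+O(1)$. The variable $L(t)$ has the law of
$t^{1/\alpha}L(1)$, and $L(1)$ has an even continuous density that is
positive at zero. For large $t$ it follows that
\[
\Pr[x(t)\le(v+3\eta)t]\ \ge\ \Pr[L(t)\le\eta t]-2e^{-ct}
\ \ge\ \tfrac12+c'\min(1,t^{1-1/\alpha})-2e^{-ct}\ >\ \tfrac12 .
\]
In the same way $\Pr[x(t)\ge(v-3\eta)t]>1/2$. Every median therefore lies
within $3\eta t$ of $vt$, which proves Eq.~(\ref{mean}).

\medskip
\emph{Expansion with an exact remainder.}
Expansions in the potential are a known tool for ratchets \cite{scheidl}. To
avoid any question of convergence, we use the corrector method of
homogenization theory and stop after finitely many terms. The generator
$\mathcal L$ of the noise multiplies $e^{iny}$ by $-\psi_n$, where
$\psi_n=\sigma|n|^\alpha$. For $n\neq0$ and periodic $g$, let
\begin{equation}\label{R}
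(R_ng)(t)=\int_0^\infty e^{-\psi_nu}g(t+u)\,du,
\qquad\text{so that}\quad (R_ng)'=\psi_nR_ng-g .
\end{equation}
Angular brackets denote the time average over a period, and $[\,\cdot\,]_n$
denotes the $n$th Fourier coefficient in $y$. Define
\begin{equation}\label{chi}
\chi_0=1,\qquad
\chi_{k+1}=\sum_{n\ne0}in\,e^{iny}R_n[B\chi_k]_n,\qquad
v_{k+1}=\langle[B\chi_k]_0\rangle .
\end{equation}
All these sums are finite. The function
\[
\Phi=\sum_{n\ne0}e^{iny}R_n[B\chi_k]_n
+\int_0^t\big(v_{k+1}-[B\chi_k]_0\big)\,du
\]
is periodic in $t$ and $y$. It satisfies $\partial_y\Phi=\chi_{k+1}$ and
$(\partial_t+\mathcal L)\Phi=v_{k+1}-B\chi_k$. Dynkin's formula gives
$\mathcal E[(\partial_t+\mathcal L+B\partial_y)\Phi]=0$, that is,
$\mathcal E[B\chi_k]=v_{k+1}+\mathcal E[B\chi_{k+1}]$. Hence, for every $k$,
\begin{equation}\label{exact}
V_g=v_1+\dots+v_k+\mathcal E[B\chi_k],\qquad
|\mathcal E[B\chi_k]|\le\max|b|\,\max|\chi_k| .
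\end{equation}

Clearly $v_1=0$. The map $(t,y)\mapsto(t+T/2,-y)$ preserves $B$ and
multiplies $\chi_k$ by $(-1)^k$, so $v_2=v_4=0$. Two steps of
Eq.~(\ref{chi}) and a shift of time inside the average give
\begin{equation}\label{v3}
v_3=\sum_{p+q+r=0}pr\,b_pb_qb_r\,I_{p,r},\qquad
I_{p,r}=\langle W_p^+W_r^-\rangle,
\end{equation}
where
\begin{equation}\label{W}
W_n^\pm(t)=\int_0^\infty e^{-\psi_nu+in[\theta(t\pm u)-\theta(t)]}\,du .
\end{equation}
A shift by $T/2$ conjugates $W_n^\pm$, so $I_{p,r}=I_{-p,-r}$ is real. For
the standard potential,
\begin{equation}\label{v3s}
v_3=\frac{U_0^3\Delta}{8}\,(I_{1,1}-2I_{1,-2}-2I_{-2,1}).
\end{equation}

\medskip
\emph{Strong noise.}
Let $F$ be $A_0$ times a fixed waveform, and let $\sigma\to\infty$ with
$A_0/\sigma$ bounded. Each $R_n$ has norm at most $1/\sigma$ on bounded
functions, so $V_g=v_3+O(\sigma^{-3})$. Replace $u$ by $u/\sigma$ in
Eq.~(\ref{W}). Dominated convergence gives
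$\sigma W_n^\pm=(|n|^\alpha\mp inF/\sigma)^{-1}+o(1)$ uniformly in $t$. For
the standard potential we obtain
\begin{equation}\label{strong}
V_g=\frac{U_0^3\Delta}{8\sigma^2}\Big[\langle K(F/\sigma)\rangle+o(1)\Big],
\end{equation}
uniformly for bounded $A_0/\sigma$, with
\begin{equation}\label{K}
K(f)=\frac1{1+f^2}-\re\frac4{(1-if)(\mu-2if)}
=\frac{12f^2-\mu(4-\mu)}{(1+f^2)(\mu^2+4f^2)} .
\end{equation}

For a sinusoidal force put $Y=A_0/\sigma$, $r_1=\sqrt{1+Y^2}$, and
$r_2=\sqrt{\mu^2+4Y^2}$. Averaging the partial fractions
$(\mu-2)K=8\mu/(\mu^2+4f^2)-(6-\mu)/(1+f^2)$ gives
\begin{equation}\label{Ksin}
\langle K(Y\sin\omega t)\rangle
=\frac{8/r_2-(6-\mu)/r_1}{\mu-2}
=\frac{4(10-\mu)Y^2-(4-\mu)(8+6\mu-\mu^2)}{r_1r_2\,[8r_1+(6-\mu)r_2]} .
\end{equation}
The last form also holds at $\mu=2$, by continuity. It is positive for
$D<\kappa A_0$ and negative for $D>\kappa A_0$, where
\begin{equation}\label{kappa}
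\kappa^2=\frac{10-\mu}{(4-\mu)(8+6\mu-\mu^2)} .
\end{equation}

\medskip
\emph{Strong sinusoidal driving.}
Now let $F=A_0\sin\omega t$ with $\omega$ fixed. Define $a=A_0/\omega$,
$z=2\pi D/\omega$, and
\begin{equation}\label{mn}
\phi_n=na-\frac\pi4\sgn n,\qquad
m_n=e^{i\phi_n}\coth(|n|^\alpha z)+e^{-i\phi_n}\csch(|n|^\alpha z).
\end{equation}
We prove that, as $a\to\infty$ with $D$ bounded away from zero and
$D=o(\sqrt a)$,
\begin{equation}\label{law}
\omega^2a^{3/2}V_g=\sqrt{\frac\pi2}\sum_{p+q+r=0}
\frac{pr\,b_pb_qb_r}{\sqrt{|pqr|}}
\Big[\re(e^{i\phi_q}m_pm_r)+\frac{\sgn(pr)}{\sqrt2}\Big]+o(1).
\end{equation}
In particular, the error is uniform for $D$ in compact subsets of
$(0,\infty)$. The potential need not be shallow.

Measuring time in units of $1/\omega$ replaces $b_n$, $\sigma$, and $V_g$ by
$b_n/\omega$, $s=\sigma/\omega$, and $V_g/\omega$. It therefore suffices to
take $\omega=1$ and, after a shift of time, $\theta=a\cos t$. Assume
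$s\ge s_0>0$ and put
\[
\epsilon=a^{-1/2},\qquad \delta=(\ln a/a)^{1/2},\qquad \ell=\epsilon+s/a .
\]
The constants $C$ below are independent of $a$ and $s$. The proof has four
steps.

\emph{(i) The remainder.}
For continuous periodic $f$ define
\[
\|f\|_*=\inf_{f=h+g}
\big(\|h\|_\infty+\|h'\|_1+\|g\|_\infty+\delta^{-1}\|g\|_1\big).
\]
Here $h$ and $g$ are periodic, $h$ is continuously differentiable, and
$\|\cdot\|_1$ is taken over one period. This norm dominates $\|f\|_\infty$.
Let $R$ be the operator (\ref{R}) with any rate $\psi\ge s_0$. Then
$\|Rg\|_\infty\le C\|g\|_1$, and $\psi R$ has norm at most one in both $L^1$
and $L^\infty$. Both $(Rg)'$ and, for differentiable $g$, $R(g')$ equal
$\psi Rg-g$. Therefore
\begin{equation}\label{two}
\|Rg\|_*\le C\|g\|_1,\qquad
\|R(g')\|_*\le2\|g\|_\infty+2\delta^{-1}\|g\|_1 .
\end{equation}

Take a smooth cutoff $c$ that equals $0$ on $[-1,1]$ and $1$ outside
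$[-2,2]$. For $n\ne0$ set
\[
P=\frac{c(\epsilon^{-1}\sin t)}{in\theta'}\,e^{in\theta},\qquad
Q=e^{in\theta}-P' .
\]
The fraction in $P$ has supremum and total variation $O(\epsilon)$, and $L^1$
norm $O(\delta^2)$. The cutoff differs from $1$ on a set of length
$O(\epsilon)$. Hence $\|P\|_\infty+\|Q\|_1\le C\epsilon$ and
$\|P\|_1\le C\delta^2$. Applying Eq.~(\ref{two}) to the two parts of
\[
e^{in\theta}(h+g)=(Ph)'+(Qh-Ph'+e^{in\theta}g)
\]
gives $\|R(e^{in\theta}f)\|_*\le C\delta\|f\|_*$.

By induction, the Fourier coefficients of $\chi_k$ have norm $O(\delta^k)$.
Since $\langle g\rangle=s_0\langle Rg\rangle$ for $\psi=s_0$, we also have
$v_5=O(\delta^5)$. Equation~(\ref{exact}) with $k=5$ yields
\begin{equation}\label{rem}
V_g=v_3+O(\delta^5)=v_3+o(a^{-2}),\qquad\text{uniformly for }s\ge s_0 .
\end{equation}
The splitting $e^{in\theta}=P'+Q$ also gives $|W_n^+|\le C\epsilon$. Together
with $|W_n^+|\le1/s$, this shows that $|W_n^+|\le C/(a\ell)$.

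\emph{(ii) Reduction to the turning points.}
Since $\theta$ is even, $W_r^-(t)=W_r^+(-t)$. In particular
$I_{p,r}=I_{r,p}$. With $Z=W_p^+W_r^-$ we have
\[
I_{p,r}=\frac1\pi\re\int_{-\pi/2}^{\pi/2}Z\,dt .
\]
Put $\Lambda_1=\psi_p-ip\theta'$, $\Lambda_2=\psi_r+ir\theta'$, and
$\Lambda_3=\Lambda_1-\Lambda_2=\psi_p-\psi_r+iq\theta'$. The equations
$(W_p^+)'=\Lambda_1W_p^+-1$ and $(W_r^-)'=1-\Lambda_2W_r^-$ imply
\[
Z=\frac{Z'}{\Lambda_3}+\frac{1-(W_r^-)'}{\Lambda_2\Lambda_3}
-\frac{1+(W_p^+)'}{\Lambda_1\Lambda_3}.
\]
On $d\le|t|\le\pi/2$ we have $|\Lambda_j|\ge2a|t|/\pi$ and
$|\Lambda_j'|\le Ca$. After integrating the three derivatives by parts, the
integral of $Z$ over this set is bounded by
\[
C\Big[\frac1{(a\ell)^2\,ad}+\frac1{a\ell\,(ad)^2}+\frac1{a^2d}\Big].
\]
Take $d=X\ell$ with $X\ge1$ and use $a\ell^2\ge1$. Then
\begin{equation}\label{tail}
a^2\ell\,\Big|\int_{X\ell\le|t|\le\pi/2}Z\,dt\Big|\le\frac CX .
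\end{equation}

\emph{(iii) The contribution of a turning point.}
Suppose now that $s\epsilon\to0$, so that $\ell/\epsilon\to1$. Let
\[
S_n(\tau)=\int_0^\tau e^{-inv^2/2}\,dv,\qquad
\Gamma_n=2S_n(\infty)=\sqrt{2\pi/|n|}\;e^{-i(\pi/4)\sgn n}.
\]
We evaluate
$e^{in\theta(t)}W_n^+(t)=e^{\psi_nt}\int_t^\infty e^{-\psi_nu+ina\cos u}du$
at $t=\epsilon\tau$, with $|\tau|\le X$. Fix $X'>X$. One integration by parts
shows that the interval from $j\pi+X'\epsilon$ to $(j+1)\pi-X'\epsilon$
contributes $O(\epsilon e^{-j\pi\psi_n}/X')$. In the windows
$u=j\pi+\epsilon v$, $|v|\le X'$, we have
\[
a\cos u=(-1)^j(a-v^2/2)+o(1),\qquad
e^{-\psi_nu}=e^{-j\pi\psi_n}[1+o(1)].
\]
Letting first $a$ and then $X'$ tend to infinity gives
\begin{align*}
\epsilon^{-1}e^{in\theta}W_n^+
&=e^{ina}\Big[\frac{\Gamma_n}2-S_n(\tau)\Big]
+\sqrt{\frac{2\pi}{|n|}}\sum_{j\ge1}e^{-j\pi\psi_n+(-1)^ji\phi_n}+o(1)\\
&=\sqrt{\frac{\pi}{2|n|}}\,m_n-e^{ina}S_n(\tau)+o(1),
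\end{align*}
uniformly in $|\tau|\le X$. We insert this in $Z$ and use
$e^{iq\theta}=e^{iqa}S_q'(\tau)+o(1)$. Terms odd in $\tau$ integrate to zero.
With Eq.~(\ref{tail}) we find
\begin{equation}\label{inner}
a^{3/2}\int_{-\pi/2}^{\pi/2}Z\,dt
=\frac{(2\pi)^{3/2}}{4\sqrt{|pqr|}}\,e^{i\phi_q}m_pm_r-\Theta_{p,r}+o(1),
\end{equation}
where $\Theta_{p,r}=\lim_{X\to\infty}\int_{-X}^XS_q'S_pS_r\,d\tau$.

\emph{(iv) The Fresnel integral.}
It remains to show that, for $p+q+r=0$, this limit exists and equals
\begin{equation}\label{fresnel}
\Theta_{p,r}=-\tfrac14\sgn(pr)\,\Gamma_p\Gamma_q\Gamma_r .
\end{equation}
Consider the entire functions
$w_n(\tau)=e^{in\tau^2/2}[\Gamma_n/2-S_n(\tau)]$. For $n>0$, rotating the
path of integration gives
\[
w_n(\tau)=e^{-i\pi/4}\int_0^\infty
\exp\big(-nv^2/2-ne^{i\pi/4}\tau v\big)\,dv .
\]
An integration by parts shows that $|w_n|\le2/(n|\tau|)$ for
$-3\pi/4\le\arg\tau\le\pi/4$. In the sector $-\pi\le\arg\tau\le-3\pi/4$ we
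use $w_n(\tau)=\Gamma_ne^{in\tau^2/2}-w_n(-\tau)$. There $w_n$ is bounded and
tends to zero along each nonreal ray.

Let $p>0>r$. The function $w_r(-\tau)=\overline{w_{|r|}(-\bar\tau)}$ obeys
the same bounds reflected in the imaginary axis. Hence
$\tau w_p(\tau)w_r(-\tau)$ is bounded in the lower half-plane and tends to
zero along each nonreal ray there. Closing the contour by a lower semicircle
and using dominated convergence gives
\[
0=\lim_{X\to\infty}\int_{-X}^Xw_p(\tau)w_r(-\tau)\,d\tau
=\tfrac14\Gamma_p\Gamma_q\Gamma_r-\Theta_{p,r}.
\]
This proves Eq.~(\ref{fresnel}) for opposite signs. Integrating
$(S_pS_qS_r)'$ gives
$\Theta_{p,r}+\Theta_{p,q}+\Theta_{q,r}=\Gamma_p\Gamma_q\Gamma_r/4$. Two of
the three pairs have opposite signs, so the remaining case follows.

Finally, $\re\Gamma_p\Gamma_q\Gamma_r=(2\pi)^{3/2}/\sqrt{2|pqr|}$.
Equations~(\ref{v3}), (\ref{rem}), (\ref{inner}), and (\ref{fresnel}) now
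prove Eq.~(\ref{law}).

\section{Analytical results and discussion}

We begin with the dependence on the noise intensity.

\medskip\noindent
\textbf{Result 1.} \emph{Fix the standard potential, $\alpha\in(0,2)$,
$\omega>0$, and an integer $N\ge1$. There is an odd polynomial $\Pi$, with
$\Pi'>0$ on $[-1,1]$, such that for $F(t)=A_0\Pi(\sin\omega t)$ and every
sufficiently large $A_0$ the group velocity has at least $2N-1$ reversals in
$D$.}

\medskip
To prove this, observe from Eq.~(\ref{K}) that $K$ is even, bounded, and
continuous, with $K(0)<0$, $K(1)>0$, and $K(\infty)=0$. Choose positive
weights $c_1,\dots,c_N$ with sum one that grow so fast that
\[
c_jK(1)>|K(0)|\,(c_1+\dots+c_{j-1})\qquad\text{for all }j .
\]
For $\beta>1$ let $J(u)=\sum_{i=1}^Nc_iK(\beta^i/u)$. As $\beta\to\infty$,
\begin{align*}
J(\beta^j)&\to K(0)(c_1+\dots+c_{j-1})+c_jK(1)>0,\\
J(\beta^{j+1/2})&\to K(0)(c_1+\dots+c_j)<0 .
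\end{align*}
Fix $\beta$ so large that $J$ has these alternating signs at all $2N$ points.

There is an odd nondecreasing step function $\Pi_0$ such that
$|\Pi_0(\sin\omega t)|=\beta^i$ during a fraction $c_i$ of the period. For
it, $\langle K(\Pi_0(\sin\omega t)/u)\rangle=J(u)$. The function $\Pi_0$ is
almost everywhere a limit of odd polynomials with positive derivative. To
construct them, smooth $\Pi_0$, add a small increasing linear term, and
approximate the derivative uniformly by even polynomials. By bounded
convergence, one such polynomial $\Pi$ gives the same $2N$ signs.
Equation~(\ref{strong}) at $\sigma=A_0\beta^j$ and $\sigma=A_0\beta^{j+1/2}$
transfers these signs to $V_g$ for all large $A_0$. This completes the proof.

The two terms in the numerator of $K$ express the competition described in
Ref.~\cite{aihe}. The force contributes $12f^2$. The flights contribute
$-\mu(4-\mu)$, which vanishes in the Gaussian limit. Each level of the force
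drives particles to the right while the noise is weak relative to that level,
and to the left once the noise is strong. Without either term, $K$ has one
sign and the construction fails.

For each fixed force the flights win in the end. Indeed,
Eq.~(\ref{strong}) gives
\begin{equation}
V_g\sim-\frac{U_0^3\Delta\,(2^{2-\alpha}-1)}{32D^2}\qquad(D\to\infty),
\end{equation}
whatever the amplitude, frequency, and waveform.

\medskip
We turn to the model of Ref.~\cite{aihe} itself, with the standard potential
and $F=A_0\sin\omega t$. Equation~(\ref{law}) becomes
\begin{equation}\label{lawH}
V_g=\frac{\sqrt\pi\,U_0^3\Delta}{16\,\omega^{1/2}A_0^{3/2}}
\Big[H\Big(\frac{2\pi D}\omega,\frac{A_0}\omega\Big)+o(1)\Big],
\end{equation}
where $H=\re(e^{-i\phi_2}m_1^2-4e^{i\phi_1}m_1\bar m_2)+5/\sqrt2$. Put
$u_1=\tanh(z/2)$ and $u_2=\tanh(\mu z/2)$. Then
$m_n=u_n^{-1}\cos\phi_n+iu_n\sin\phi_n$ for $n=1,2$, and
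\begin{align}\label{H}
H(z,a)={}&\cos\phi_2\Big[\Big(\frac1{u_1^2}-\frac4{u_1u_2}\Big)\cos^2\phi_1
+\Big(\frac{4u_1}{u_2}-u_1^2\Big)\sin^2\phi_1\Big]\nonumber\\
&+(1-4u_2\coth z)\sin\phi_2\sin2\phi_1+\frac5{\sqrt2}.
\end{align}
Here $\phi_1=a-\pi/4$ and $\phi_2=2a-\pi/4$, so $H$ has period $\pi$ in $a$.
Uniformly in $a$,
\begin{equation}\label{limits}
\lim_{z\to0}z^2H=-4\Big(\frac4\mu-1\Big)\cos^2\phi_1\cos\phi_2,
\qquad\lim_{z\to\infty}H=\sqrt2 .
\end{equation}
The first limit oscillates like $J_0(a)^2J_0(2a)$ at large $a$. This agrees
with the known rescaling of the harmonics of a potential by Bessel functions
under fast driving \cite{borromeo}.

\medskip\noindent
\textbf{Result 2.} \emph{Fix the standard potential, $\alpha\in(0,2)$, and
$\omega>0$, and let $F=A_0\sin\omega t$.}

\emph{(a) There is a $D_1$ such that, for each $\eta\in(0,1)$ and all
sufficiently large $A_0$,}
\[
V_g>0\quad\text{for }D_1\le D\le(1-\eta)\kappa A_0,\qquad
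V_g<0\quad\text{for }D\ge(1+\eta)\kappa A_0 .
\]
\emph{Thus the last reversal lies at $D\sim\kappa A_0$, with $\kappa$ given
by Eq.~(\ref{kappa}).}

\emph{(b) If $A_0$ is sufficiently large and $A_0/\omega$ lies, modulo $\pi$,
in a fixed closed subinterval of $(-\pi/8,3\pi/8)$, then $V_g$ has at least
two reversals in $D$.}

\emph{(c) If $\alpha>\log_23$, there is an interval of values of $A_0/\omega$
modulo $\pi$ on which $V_g$ has at least three reversals in $D$ for all
sufficiently large $A_0$.}

\medskip
For (a) we must cover the range between Eqs.~(\ref{lawH}) and
(\ref{strong}). We use the notation of steps (i) and (ii), which hold for all
$s\ge s_0$. We claim that $V_g$ is eventually positive along every sequence
with $s\to\infty$ and $s/a\to0$. It suffices to treat subsequences on which
$s/(a\ell)$ has a limit $\lambda\in[0,1]$. If $\lambda=0$, then
$s=o(\sqrt a)$, and the claim follows from Eqs.~(\ref{lawH}) and
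(\ref{limits}).

If $\lambda>0$, put $\gamma=\lim1/(a\ell^2)=(1-\lambda)^2$. Substitute
$u=v/(a\ell)$ in Eq.~(\ref{W}). Dominated convergence gives
\[
a\ell\,W_n^+(\ell\tau)\to
\int_0^\infty e^{-in\tau v}\,e^{-|n|^\alpha\lambda v-in\gamma v^2/2}\,dv .
\]
The left side is uniformly bounded and the limit is square integrable in
$\tau$. By Eq.~(\ref{tail}) we may therefore pass to the limit in
$a^2\ell I_{p,r}$ and apply Parseval's formula. For $(p,r)=(1,-2)$ both
factors are Fourier transforms of functions supported on $v>0$, so the
integral of their product vanishes. Thus
\[
a^2\ell\,I_{1,-2}\to0,\qquad
a^2\ell\,I_{1,1}\to2\int_0^\infty e^{-2\lambda v}\cos(\gamma v^2)\,dv
=\int_0^\infty\frac{e^{-2\lambda\sqrt\xi}}{\sqrt\xi}\cos(\gamma\xi)\,d\xi .
\]
The last integral is positive. This is clear for $\gamma=0$. For $\gamma>0$
the weight is strictly convex, so each full period of the cosine contributes
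a positive amount. Equations~(\ref{v3s}) and (\ref{rem}) now give the claim.

Consequently there are $s_1,c>0$ such that $V_g>0$ whenever
$s_1\le s\le ca$. Otherwise we could pick points with $j\le s\le a/j$ and
$V_g\le0$ for every integer $j$, contrary to the claim. For $s\ge ca$ the
ratio $A_0/\sigma$ is bounded, and Eqs.~(\ref{strong}) and (\ref{Ksin})
complete the proof of (a).

In (b), the product $\cos^2\phi_1\cos\phi_2$ has a positive lower bound. By
Eqs.~(\ref{limits}) and (\ref{lawH}), $V_g<0$ at some fixed $D<D_1$ for all
the large amplitudes in question. Together with (a), this gives the signs
$-,+,-$.

For (c), Eq.~(\ref{H}) gives
\[
\sqrt2\,H(z,3\pi/8)=6-4\tanh(\mu z/2)\coth z\ \to\ 6-2\mu\qquad(z\to0).
\]
If $\mu>3$, fix $z_2<2\pi D_1/\omega$ at which this is negative. By
continuity, $H(z_2,a)<0$ on a short closed interval of $a$ lying just above
$3\pi/8$. On that interval $\cos^2\phi_1\cos\phi_2<0$. By
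Eq.~(\ref{limits}), there is then a $z_1<z_2$ with $H(z_1,a)>0$ throughout
the interval. Equation~(\ref{lawH}) and part (a) give the signs $+,-,+,-$,
which proves (c).

\medskip
Equation~(\ref{lawH}) also describes the dependence on the amplitude.

\medskip\noindent
\textbf{Result 3.} \emph{Fix the standard potential, $\alpha$, $\omega$, and
$D$, and let $F=A_0\sin\omega t$. If $\min_aH(2\pi D/\omega,a)<0$, then $V_g$
has infinitely many reversals in $A_0$. If this minimum is positive, then
$V_g>0$ for all large $A_0$. For every $\alpha$, the first case holds when
$D/\omega$ is small enough, and the second when it is large enough.}

\medskip
Indeed, $u_1<u_2$ implies
\[
\sqrt2\,H(z,3\pi/4)=5+u_1^2-4u_1/u_2>0\qquad\text{for every }z .
\]
If the minimum is negative, $H$ therefore takes both signs in each period of
$a$. By Eq.~(\ref{lawH}), so does $V_g$ at large amplitudes. If the minimum
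is positive, the same equation gives $V_g>0$. The last assertion follows from
the two limits in Eq.~(\ref{limits}). The criterion involves only $\alpha$
and $D/\omega$, and is independent of $U_0$ and $\Delta$.

\medskip
Finally we consider the L\'evy index.

\medskip\noindent
\textbf{Result 4.} \emph{Let $F=A_0\sin\omega t$ with $\omega$ fixed.}

\emph{(a) For the standard potential, $D=0.48A_0$, and all sufficiently large
$A_0$, the group velocity has at least two reversals in $\alpha\in(0,1]$.}

\emph{(b) Assign arbitrary signs to finitely many distinct points
$(\alpha_i,D_i)\in(0,2)\times(0,\infty)$. There is a finite sine series $U$,
with one well per period and arbitrarily close to $-U_0\sin x$ in $C^2$, such
that $V_g(\alpha_i,D_i)$ has the assigned sign for every $i$ whenever
$A_0/\omega$ is a sufficiently large multiple of $\pi$.}

\medskip
Part (a) holds because $\kappa$ is not monotonic in $\alpha$. At $\mu=1$,
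$6/5$, and $2$, Eq.~(\ref{kappa}) gives $\kappa^2=3/13$, $275/1204$, and
$1/4$. Since
\[
275/1204<0.48^2<3/13<1/4,
\]
Eqs.~(\ref{strong}) and (\ref{Ksin}) give the signs $+,-,+$ at a sufficiently
small fixed $\alpha$, at $\alpha=\log_2(6/5)$, and at $\alpha=1$.

For (b), put $n_k=5^k$ and take
\[
b(x)=U_0\Big[\cos x+\eta\sum_{k=1}^{k_0}(\cos n_kx+c_k\cos2n_kx)\Big],
\qquad\eta>0 .
\]
Among these wave numbers, the only relations of the form $n+n'=n''$ are
$n_k+n_k=2n_k$. For $a$ a multiple of $\pi$, Eq.~(\ref{law}) therefore
reduces to
\begin{equation}\label{design}
\omega^2a^{3/2}V_g(\alpha_i,D_i)\to
\sqrt\pi\Big(\frac{U_0\eta}2\Big)^3\sum_{k=1}^{k_0}c_k\sqrt{n_k}\,h_{ik}.
\end{equation}
Here $h_{ik}=H(z_in_k^{\alpha_i},0)$, evaluated at $\alpha=\alpha_i$, and
$z_i=2\pi D_i/\omega$. From Eq.~(\ref{H}) and $\mu>1$,
\[
\sqrt2\,H(z,0)=6-4u_2\coth z+(2\coth z-4/u_2)\csch z
=2-4e^{-z}+o(e^{-z})\qquad(z\to\infty).
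\]

Suppose that $\sum_id_ih_{ik}=0$ for all $k\ge1$, with some $d_i\neq0$.
Letting $k\to\infty$ gives $\sum_id_i=0$, and hence
\[
\sum_id_i\exp(-z_in_k^{\alpha_i})\,[1+o(1)]=0 .
\]
Among the terms with $d_i\ne0$, take those with the smallest $\alpha_i$, and
among these the one with the smallest $z_i$. This term dominates all the
others, which is a contradiction.

The columns of $(h_{ik})$ therefore span the whole space, and finitely many
of them suffice. We can thus choose $k_0$ and $c_k$ so that the sums in
Eq.~(\ref{design}) have the assigned signs. This choice does not depend on
$\eta$. For small $\eta$ the force $b$ is $C^1$-close to $U_0\cos x$, so it
has exactly two zeros per period, both simple. This proves (b).

\section{Concluding Remarks}

We have shown that the group velocity of the ac-driven L\'evy ratchet exists
for all $0<\alpha<2$, and we have derived its strong-noise and strong-driving
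laws with controlled remainders. The double reversal observed in
Ref.~\cite{aihe} does not exhaust the competition between the force and the
flights. In the same potential, a reshaped symmetric force produces as many
reversals with the noise intensity as desired. With a purely sinusoidal
force, a double reversal occurs for every L\'evy index and a triple reversal
for $\alpha>\log_23$. Reversals with the amplitude can continue indefinitely.
If the potential may be chosen, a sinusoidal force realizes any finite
pattern of directions in $\alpha$ and $D$. In principle, particles can
therefore be sorted according to the index and intensity of their noise.

The reversal counts are lower bounds. They are proved at large amplitudes,
where the velocities are small, and we have not estimated how large the
amplitude must be. In particular, the proofs do not cover the value
$A_0=0.75$ simulated in Ref.~\cite{aihe}. The largest number of reversals in
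$D$ for the standard potential with a purely sinusoidal force remains open.

\end{document}
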